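\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\title{Sharp Sparsity Conditions for Partition into Two Forests with Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d_2\geq 2d_1+2$, Borodin and Kostochka found the optimal sparsity condition under which a graph splits into two parts of maximum degrees at most $d_1$ and $d_2$, and Yancey showed that the parts can be taken to be forests.
We find the optimal condition for such a partition into forests for all $d_2\geq d_1\geq 5$.
It is the Borodin--Kostochka condition when $d_2\geq d_1+2$, and it takes two other forms when $d_2=d_1+1$ and $d_2=d_1$.
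If the parts need not be forests, then our proof covers all $d_2\geq d_1\geq2$ except $(d_1,d_2)=(2,3)$, which leaves only three pairs open.
\end{abstract}

\section{Introduction}

Write $\Delta_d$ for the family of graphs with maximum degree at most $d$, and $F_d$ for the forests in $\Delta_d$.
A $(\mathcal G_1,\mathcal G_2)$-coloring of $G$ is a partition $V(G)=V_1\cup V_2$ with $G[V_i]\in\mathcal G_i$.
The $(\Delta_{d_1},\Delta_{d_2})$-colorings are known as defective colorings.
A graph is $(\mathcal G_1,\mathcal G_2)$-critical if it is minimal, under taking subgraphs, with no such coloring.
Multigraphs have no loops, and two parallel edges form a cycle.

Let $n(G)$ and $e(G)$ count the vertices and edges of $G$.
Following \cite{Y}, we call $G$ \emph{$(x,y)$-strictly sparse} if $e(H)<xn(H)-y$ for all nonempty $H\subseteq G$.
We call it \emph{$(x,y)$-tight} if this holds for all $H\neq G$ and there is equality for $G$.
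For $0\leq d_1\leq d_2$, define
\[
(\alpha,\beta)=
\begin{cases}
\left(\dfrac{d_2+2}{(d_1+2)(d_2+1)},\ \dfrac1{d_2+1}\right)&\text{if } d_2\geq d_1+2,\\[3mm]
\left(\dfrac{2d_1+4}{2d_1^2+6d_1+5},\ \dfrac{2d_1+3}{2d_1^2+6d_1+5}\right)&\text{if } d_2=d_1+1,\\[3mm]
\left(\dfrac{d_1+2}{d_1^2+2d_1+2},\ \dfrac{d_1}{d_1^2+2d_1+2}\right)&\text{if } d_2=d_1.
\end{cases}
\]
Our starting point is the following sharp bound.
Borodin and Kostochka proved it for defective coloring, and Yancey extended it to forests.

\begin{theorem}[\cite{BK14,Y}]\label{old}
If $d_2\geq2d_1+2$, then every $(\Delta_{d_1},\Delta_{d_2})$-critical graph and every $(F_{d_1},F_{d_2})$-critical multigraph $G$ satisfies $e(G)\geq(2-\alpha)n(G)+\beta$.
\end{theorem}

For $d_2\leq2d_1+1$, sharp bounds were known only for $(d_1,d_2)=(0,0)$, for $(0,1)$ by Borodin and Kostochka \cite{BK11}, and for $(1,1)$ by Borodin, Kostochka, and Yancey \cite{BKY}.
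All three agree with the formulas above.

For the other pairs, the known coefficients of $n(G)$ were smaller than $2-\alpha$.
Havet and Sereni \cite{HS} obtained $2-\frac2{d_1+2}$ for defective coloring with $d_1=d_2$, and they built uncolorable graphs whose density approaches $2-\alpha$.
Jing, Kostochka, Ma, Sittitrai, and Xu \cite{JKMSX} obtained $2-\frac2{d_2+1}$ for $d_1+2\leq d_2\leq2d_1+1$, in the more general setting of defective DP-coloring.
Kostochka, Xu, and Zhu \cite{KXZ} obtained $14/9$ for $(\Delta_1,\Delta_3)$-coloring.
The recent proof of the mad conjecture by Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok \cite{GKKLP} gives $2-\frac1{d_1+2}-\frac1{d_2+2}$ for all pairs, and its color classes are forests.

Yancey \cite{Y} asked whether some pair with $d_2\geq d_1+2$ has a $(\Delta_{d_1},\Delta_{d_2})$-critical graph that violates the bound of Theorem \ref{old}.
We show that none does, except possibly $(1,3)$.
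We also find the sharp bounds when $d_2-d_1\leq1$, apart from a few small pairs.

\begin{theorem}\label{main}
Let $d_2\geq d_1$.
\begin{itemize}
\item[(A)] If $d_1\geq5$, then every $(F_{d_1},F_{d_2})$-critical multigraph $G$ satisfies
\[e(G)\geq(2-\alpha)n(G)+\beta.\]
\item[(B)] If $d_1\geq2$ and $(d_1,d_2)\neq(2,3)$, then every $(\Delta_{d_1},\Delta_{d_2})$-critical multigraph satisfies the same inequality.
\item[(C)] If $d_1\geq1$, then infinitely many $(2-\alpha,-\beta)$-tight simple graphs have no $(\Delta_{d_1},\Delta_{d_2})$-coloring.
\end{itemize}
\end{theorem}

Thus, in the ranges of (A) and (B), every $(2-\alpha,-\beta)$-strictly sparse multigraph is colorable, and the graphs in (C) are critical graphs that attain equality.

By Euler's formula, planar graphs of girth at least $5$ are $(\frac53,0)$-strictly sparse.
Triangle-free planar graphs in which no two $4$-cycles share an edge are $(\frac{20}{11},0)$-strictly sparse (see \cite{Y}).
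The values of $\alpha$ at $(3,3)$, $(2,4)$, and $(5,6)$ are $\frac5{17}$, $\frac3{10}$, and $\frac{14}{85}$, which gives the following.

\begin{cor}
Let $G$ be a simple planar graph.
\begin{itemize}
\item[(A)] If $G$ has girth at least $5$, then it has a $(\Delta_3,\Delta_3)$-coloring and a $(\Delta_2,\Delta_4)$-coloring.
\item[(B)] If $G$ has no triangle and no two $4$-cycles sharing an edge, then it has an $(F_5,F_6)$-coloring.
\end{itemize}
\end{cor}

Part (A) improves the $(\Delta_3,\Delta_4)$-coloring of Choi, Yu, and Zhang \cite{CYZ} and the $(\Delta_2,\Delta_6)$-coloring from \cite{BK14}.
Part (B) improves the $(F_5,F_{12})$-coloring in \cite{Y}.

We make two comments on Theorem \ref{main}.
First, it does not reach every pair.
For defective coloring, the pairs $(1,2)$, $(1,3)$, and $(2,3)$ remain open.
For forests, seventeen pairs remain open, all with $d_1\leq4$.
We also do not extend the polynomial-time algorithm of \cite{Y}.

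Second, the proof uses the potential method with vertex capacities, as in \cite{BK14,KXZ,Y}, but it has no discharging phase.
Yancey identified vertices of degree two as the obstacle to relaxing $d_2\geq2d_1+2$.
We do not try to reduce them.
We treat each as a ``soft edge'' between its neighbors, which is harmless when those neighbors have the same color.
We then reduce the other edges until all remaining vertices can receive a single color.

Section \ref{prelim} sets up a stronger statement and proves (C).
Section \ref{gapsec} proves the gap lemma, and Section \ref{redsec} gives the reducible configurations.
Section \ref{finish} completes the proof of (A) and (B), and Section \ref{open} discusses the remaining pairs.

\section{Technical Preliminaries}\label{prelim}

\subsection{Notation}

Let $a=d_1+1$ and $b=d_2+1$.
We use the following constants.
\[
\begin{array}{c|cccc}
 &\omega_1&\omega_2&\tau&\sigma\\ \hline
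b\geq a+2&b+1&a+1&a+1&a+b+2\\
b=a+1&2a+2&2a+1&2a+1&4a+2\\
b=a&a&a&a-1&2a
\end{array}
\]
In each case, set
\[\mu=(a+1)\omega_1,\qquad h=\mu-\tau,\qquad s=\omega_1+\omega_2-\tau,\qquad \delta=\sigma-s.\]
Then $\alpha=s/h$ and $\beta=\tau/h$.

We prove (A) and (B) together.
In \emph{forest mode} we assume $a\geq6$ and set $\theta=(\mu-\omega_2)/2$.
In \emph{defective mode} we assume $a\geq3$ and $(a,b)\neq(3,4)$, and set $\theta=\omega_1$.
In both modes, $g=h-\theta$.

An \emph{instance} is a multigraph with the following data.
\begin{itemize}
\item Each vertex $v$ has integer \emph{capacities} $0\leq c_1(v)\leq a$ and $0\leq c_2(v)\leq b$.
\item Each edge is \emph{hard}, \emph{soft}, or an \emph{arc} directed from a tail to a head.
There is at most one arc, and its head meets no hard edge.
\item In forest mode only, a vertex may be marked \emph{$i$-grounded} for one or both $i\in\{1,2\}$.
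\end{itemize}

Suppose each vertex gets color $1$ or $2$, and each bichromatic soft edge is assigned to one of its ends.
The \emph{load} of $v$ counts the monochromatic hard edges at $v$, the soft edges assigned to $v$, and the arc if it is monochromatic with tail $v$.
We have a \emph{coloring} if every vertex $v$ of color $i$ has load at most $c_i(v)-1$.
In forest mode we also require that the monochromatic hard edges form a forest, in which each component of color $i$ has at most one $i$-grounded vertex.
A vertex of color $i$ and load $c_i(v)-1-k$ has $k$ \emph{spare units}.

Let $q_i(v)=\omega_ic_i(v)$, with one exception.
When $b=a+1$, let $q_2(v)=2a\,c_2(v)+1$ if $c_2(v)>c_1(v)$, and $q_2(v)=2a\,c_2(v)$ otherwise.
Let $p_i(v)=\min\{q_i(v),\theta\}$ if $v$ is $i$-grounded, and $p_i(v)=q_i(v)$ otherwise.
Call $v$ \emph{$i$-weak} if $p_i(v)\leq\theta$.

A hard edge has \emph{cost} $h$, and a soft edge has cost $s$.
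An arc with head $x$ has cost $\lambda-\tau$, where
\[\lambda=\mu-\ell\delta\qquad\text{and}\qquad \ell=\min\{a-c_1(x),\,b-c_2(x)\}.\]
The \emph{potential} of a vertex set $S$ is
\[\Phi(S)=\tau+\sum_{v\in S}\big(p_1(v)+p_2(v)-\tau\big)-\sum_{e\subseteq S}\mathrm{cost}(e).\]
We write $\Phi_H$ when the instance $H$ must be named, and $S+x$ for $S\cup\{x\}$.
If $C$ is the total cost of the edges between $S\setminus U$ and $U\setminus S$, then
\begin{equation}\label{submod}
\Phi(S\cup U)+\Phi(S\cap U)=\Phi(S)+\Phi(U)-C.
\end{equation}
An instance is \emph{sparse} if every vertex set has positive potential.

\begin{theorem}\label{goal}
In either mode, every sparse instance has a coloring.
\end{theorem}

We view an ordinary multigraph $H$ as an instance with only hard edges, capacities $(a,b)$, and no grounded vertices.
Its colorings are then the ones in Theorem \ref{main}.
Each vertex has potential $\nu:=2\mu-\omega_1-\omega_2$, and
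\begin{equation}\label{translate}
\Phi(V(H))=h\big((2-\alpha)n(H)+\beta-e(H)\big).
\end{equation}

\subsection{Arithmetic and Constructions}

We use the following inequalities throughout, usually without citation.

\begin{fact}\label{arith}
In either mode:
\begin{enumerate}
\item $0<\delta\leq\tau\leq\omega_2\leq\omega_1\leq s$, and $2\omega_2\leq\sigma\leq\omega_1+\omega_2$, and $\tau-\delta\leq\omega_1-\tau$.
\item $\mu-a\delta\geq\sigma$.
\item $h\geq3\omega_1$, and $\omega_1\leq\theta\leq g$, and $g\geq\sigma$.
\item In forest mode, $3\omega_1\leq\theta\leq h/2\leq g$ and $\tau+g=\theta+\omega_2\geq2\sigma$.
\item $p_i(v)\leq\mu-\omega_i\leq h$.
A vertex that is not $i$-weak is not $i$-grounded and has $c_i\geq2$.
\item For an arc with head $x$, we have $\lambda\geq\sigma$ and $\lambda\geq q_i(x)+\omega_i$.
If $c_1(x)\geq1$, then $\lambda\geq\sigma+\delta$ and $\lambda\geq2\omega_1$.
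If $c_2(x)\geq2$, then $\lambda\geq\omega_1+\omega_2$.
\end{enumerate}
\end{fact}

\begin{proof}
If $b\neq a+1$, then $\delta=\tau$ and $\sigma=\omega_1+\omega_2$.
If $b=a+1$, then both $\delta$ and $\sigma$ are one less than these values.
This gives (1).
In (2) there is equality when $b\leq a+1$, and otherwise the difference is $a(b-a-1)-1$.
Items (3) and (4) follow from $\mu\geq4\omega_1$ and $\mu\geq7\omega_1$, respectively.

A vertex with $c_1\leq a-\ell$ and $c_2\leq b-\ell$ has $q_i\leq\mu-\omega_i-\ell\delta$, and a vertex with $c_i\leq1$ has $q_i\leq\omega_i$.
With (2), these bounds give (5) and (6).
For the last statement of (6) when $b=a+1$, note that $c_2(x)\geq2$ implies $\ell\leq a-1$.
\end{proof}

We modify a vertex $v$ by four operations.
The \emph{price} of an operation is an upper bound on how much it decreases $p_1(v)+p_2(v)$.
\begin{itemize}
\item \emph{Lower $i$}: replace $c_i(v)$ by $\max\{c_i(v)-1,0\}$.
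The price is $\omega_i$.
\item \emph{Lower both}: lower $1$ and $2$.
The price is $\sigma$.
\item \emph{Forbid $i$}: set $c_i(v)=0$.
The price is $p_i(v)$.
\item \emph{Ground $i$}: in forest mode, forbid $i$ if $v$ is $i$-grounded, and otherwise lower $i$ and mark $v$ as $i$-grounded.
In defective mode, just lower $i$.
The price is $\theta$.
\end{itemize}
To check the prices when $b=a+1$, note that decreasing $c_1$ never decreases $p_2$, and that lowering two positive capacities preserves $c_2-c_1$.
Grounding an unmarked vertex in forest mode decreases $p_i$ by at most $\max\{\omega_i,\mu-\omega_i-\theta\}\leq\theta$.
No operation increases the cost of an arc.
If we lower $i$ at $v$ and $v$ then receives color $i$, then $v$ has a spare unit for its old capacity.

We now build the graphs for Theorem \ref{main}(C).
For $b\geq a+2$ we use the flags and hosts of Borodin and Kostochka \cite{BK14}; see also \cite{Y}.
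For $b=a+1$ we iterate Yancey's double-pennon \cite{Y}.
For $b=a$, examples of the same limiting density appear in \cite{HS} and, when $a=2$, in \cite{BKY}.

\begin{proof}[Proof of Theorem \ref{main}(C)]
Here we assume only $a\geq2$, and colorings are $(\Delta_{d_1},\Delta_{d_2})$-colorings.
By \eqref{translate}, we need uncolorable graphs of potential $0$ whose proper subgraphs have positive potential.
A \emph{$2$-path} is a path of length two through a new vertex, and adding one decreases the potential by $s$.
Adding a vertex of degree at most one increases the potential, since $h>s$.

A \emph{gadget} $A$ is a rooted graph, which is attached to a vertex by identifying that vertex with the root.
Attaching it decreases the potential by $\kappa(A)=\nu-\Phi(A)$.
Call $A$ \emph{lean} if $\kappa(A)>0$, its proper subgraphs containing the root have potential greater than $\Phi(A)$, and its subgraphs avoiding the root have potential at least $\tau$.

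For a list $L$ of gadgets, let the \emph{body} $B$ be a vertex $w$ with the members of $L$ attached.
Form the gadget $[j,k;L]$ by joining $w$ to a new root with $j\in\{0,1\}$ edges and $k$ $2$-paths.
It has $\kappa=jh+ks+\tau-\Phi(B)$.
Suppose the members of $L$ are lean, $\Phi(B)\geq\tau$, and $\kappa>0$.
Then all subgraphs of $B$ have potential at least $\tau$, and $B$ is the unique minimizer among those containing $w$.
Hence $[j,k;L]$ is lean.
This applies to every gadget below.

Call a gadget an \emph{$i$-gadget} if, in every coloring in which its root has color $i$, some neighbor of the root has color $i$.
In the \emph{flag} $[1,a;\emptyset]$, the neighbors of the root induce $K_{1,a}$.
So the flag is a $2$-gadget, and it is also a $1$-gadget if $b=a$.
It has $\kappa=\omega_2$ if $b>a$, and $\kappa=\sigma$ if $b=a$.

\textbf{Case 1:} $b>a$.
Let $P$ be a lean $2$-gadget with $\kappa(P)=\omega_2$.
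We define a $1$-gadget $Q$ with $\kappa(Q)=\omega_1$ and a graph $G_P$.
\begin{itemize}
\item If $b\geq a+2$, let $Q=[1,0;b\times P]$.
Its body has potential $\mu-\omega_1$, and its vertex $w$ cannot have color $2$.
Let $G_P$ be a vertex with $a$ copies of $Q$ and $b$ copies of $P$ attached.
\item If $b=a+1$, let $D=[1,a;P]$, so $\kappa(D)=2\omega_2$.
It contains a flag, so it is a $2$-gadget.
It is also a $1$-gadget, since otherwise $w$ would have color $2$ and $a+1$ neighbors of color $2$.
A vertex with $a$ copies of $D$ attached must therefore have color $2$ and no spare unit, and this graph has potential $\nu-2a\omega_2=\omega_2$.
Let $Q=[0,1;a\times D]$, and let $G_P$ be a vertex with $a$ copies of $D$ and one copy of $P$ attached.
\end{itemize}
In both cases $G_P$ is uncolorable and has potential $0$.
Its proper subgraphs have positive potential because the gadgets are lean.
Finally, $[1,0;a\times Q]$ has a body of potential $\mu-\omega_2$, so it is a larger lean $2$-gadget with $\kappa=\omega_2$.
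Starting from the flag and iterating gives infinitely many graphs.

\textbf{Case 2:} $b=a$.
Take vertices $v_1,\dots,v_m$, attach $a-1$ flags to each, and join consecutive ones by a $2$-path.
Add a vertex $w$, joined to $v_1$ by an edge and to $v_m$ by $a$ $2$-paths.
In a coloring, each $v_k$ differs in color from all its neighbors outside its flags.
So the $v_k$ all have one color, and $w$ is the center of a monochromatic $K_{1,a}$, which is impossible.

For the potentials it suffices to consider subgraphs $H$ of minimum degree at least two.
Let $H_0$ be $H$ without $w$ and the middle vertices of its $2$-paths.
Each component of $H_0$ contains some $v_k$.
Since $\nu-(a-1)\sigma=\sigma=\tau+s$, we get $\Phi(H_0)\geq\sigma$.
Equality holds exactly when $H_0$ is connected and contains all the flags at each of its vertices $v_k$.
The rest of $H$ decreases the potential by at most $\sigma$, with equality exactly when $w$ is present with its edge and all its $2$-paths.
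So $\Phi(H)\geq0$, with equality exactly for the whole graph.
\end{proof}

\subsection{Opening Statements of the Proof}

We compare instances first by the number of hard edges, and then by the total number of vertices and edges.
Suppose Theorem \ref{goal} fails, and let $G$ be a smallest sparse instance with no coloring.
Write $V=V(G)$.
Then $G$ is connected and $|V|\geq2$.
To reach a contradiction, it suffices to find a smaller sparse instance whose colorings yield colorings of $G$.

A set $S$ \emph{cuts} an edge if it contains exactly one end, which we call the \emph{inner} end.
The other end is the \emph{outer} end.
A \emph{proper} set is neither empty nor the whole vertex set.

\section{Gap Lemma}\label{gapsec}

As in \cite{Y}, we color a set and then modify the capacities of its neighbors.
Let $S$ be a proper set in an instance $H$, and fix a coloring of $H[S]$.
We may \emph{reserve} some edges cut by $S$, by giving each its own spare unit at its inner end.
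For an edge $e$ whose inner end has color $i$, the table defines an operation at the outer end and a \emph{gain} $\gamma(e)$.
\begin{center}
\begin{tabular}{l|l|l}
edge $e$&operation&$\gamma(e)$\\ \hline
hard, not reserved&forbid $i$&$\omega_i-\tau$\\
hard, reserved&ground $i$&$g$\\
soft, not reserved&lower $3-i$&$\omega_i-\tau$\\
soft, reserved&none&$s$\\
arc with tail in $S$, not reserved&forbid $i$&$\omega_i-\tau$\\
arc with tail in $S$, reserved&none&$\lambda-\tau$\\
arc with head in $S$&lower $i$&$\lambda-\tau-\omega_i$
\end{tabular}
\end{center}
By Fact \ref{arith}, in every row the price of the operation is at most $\mathrm{cost}(e)-\gamma(e)$, and $\gamma(e)\geq\omega_i-\tau\geq0$.

\begin{lemma}\label{extend}
Let $H$ be $G$ or a smaller instance, and suppose $H$ has no coloring.
Given a proper set $S$, a coloring of $H[S]$, and a choice of reserved edges, there is a nonempty $T\subseteq V(H)\setminus S$ with
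\[\Phi_H(S\cup T)\leq\Phi_H(S)-\tau-\sum_{e\text{ between }S\text{ and }T}\gamma(e).\]
\end{lemma}

\begin{proof}
Form $H^*$ from $H-S$ by performing the listed operation for each edge cut by $S$.
We claim that a coloring of $H^*$ would combine with that of $H[S]$ to color $H$.
Assign a bichromatic soft cut edge to its inner end if it is reserved, and otherwise to its outer end.
The reserved units and the operations then cover all new load.

In forest mode, consider a component of color $i$ in $H^*$.
It has at most one $i$-grounded vertex, and a vertex grounded twice cannot have color $i$.
So the component meets at most one monochromatic hard edge cut by $S$.
If it meets one, then it has no vertex that was $i$-grounded in $H$.
Thus we create no monochromatic cycle and connect no two $i$-grounded vertices in color $i$.
This proves the claim.

So $H^*$ has no coloring.
It is smaller than $G$, so some nonempty $T$ has $\Phi_{H^*}(T)\leq0$.
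Then $\Phi_H(T)$ is at most the total price of the operations in $T$, and \eqref{submod} gives the inequality.
\end{proof}

\begin{cor}\label{minimizer}
Let $H$ be smaller than $G$, and let $S$ minimize $\Phi_H$ among nonempty sets.
If $H[S]$ has a coloring, then so does $H$.
\end{cor}

In what follows, once a set has been colored, $T$ denotes the set given by Lemma \ref{extend}.

\begin{lemma}\label{gap}
Let $S$ be a proper set in $G$.
\begin{itemize}
\item[(a)] $\Phi(S)>\omega_1$.
\item[(b)] For any edge $e$ cut by $S$, we can color $G[S]$ and reserve edges so that $\gamma(e)\geq\omega_1-\tau$.
\item[(c)] If $S$ cuts a soft edge, then $\Phi(S)>s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_0$ be a proper set of least potential.
However we color it, $S_0\cup T=V$.
So $\Phi(S_0)>\tau+\gamma(e)$ for each edge $e$ that it cuts.
In particular, every proper set has potential greater than $\omega_2$.

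For (b), lower $2$ at the inner end of $e$, which leaves $G[S]$ sparse.
This yields a coloring of $G[S]$ in which that end has color $1$, or has color $2$ and a spare unit.
In the first case we are done.
In the second we reserve $e$, and the bound follows from the table.
(If the inner end is the head of an arc, then it has $c_2\geq2$, so $\lambda\geq\omega_1+\omega_2$.)
Applying (b) to $S_0$ gives (a).

For (c), take $S$ of least potential among the sets that cut a soft edge.
Let $e$ be such an edge, and color $S$ as in (b).
Then $S\cup T$ cuts no soft edge, so $e$ joins $S$ to $T$.
If no other edge did, then Lemma \ref{extend} and \eqref{submod} would give $\Phi(T)\leq s-\gamma(e)\leq\omega_2$, contrary to (a).
Hence
\[0<\Phi(S\cup T)\leq\Phi(S)-\tau-(\omega_1-\tau)-(\omega_2-\tau)=\Phi(S)-s.\qedhere\]
\end{proof}

\begin{cor}\label{free}
Both capacities are positive at each end of a soft edge.
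\end{cor}

\begin{proof}
Suppose an end $v$ has $c_i(v)=0$.
Delete the edge and lower $3-i$ at $v$.
The result is sparse by Lemma \ref{gap}(a) and $s\geq\omega_1$.
In any coloring of it, $v$ can take the deleted edge.
\end{proof}

\section{Reducible Configurations}\label{redsec}

This section shows that a set cutting a hard edge has potential greater than $\sigma$.
We will turn an offending edge into an arc, so we first show that arcs are reducible.
The cost of an arc was chosen for this step.
When its head sets aside a unit of each color for a soft edge, we pay $\sigma$, save $s$ on the soft edge, and save $\delta=\sigma-s$ on the arc.

\begin{lemma}\label{noarc}
$G$ has no arc.
\end{lemma}

\begin{proof}
Suppose there is an arc with tail $u$ and head $x$.

\textbf{Case 1:} $x$ meets no other edge.
If both capacities of $x$ are positive, color $G-x$ and give $x$ the color opposite to $u$.
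Otherwise $x$ has exactly one positive capacity $c_j$.
Lower $j$ at $u$ in $G-x$.
The result is sparse by Lemma \ref{gap}(a), and its colorings extend by giving $x$ color $j$.

\textbf{Case 2:} $x$ meets a soft edge $xy$, where possibly $y=u$.
By Corollary \ref{free}, both capacities of $x$ are positive, so $\lambda\geq\sigma+\delta$.
Form $H$ by deleting this soft edge and lowering both at $x$.
This decreases the cost of the arc by $\delta$.
A coloring of $H$ yields one of $G$, so some set $S$ has $\Phi_H(S)\leq0$, and necessarily $x\in S$.

If $u,y\in S$, then $\Phi_H(S)\geq\Phi(S)$.
If $u\in S$ and $y\notin S$, then $\Phi_H(S)\geq\Phi(S)-s$.
If $u\notin S$ and $y\in S$, then $\Phi_H(S)\geq\Phi(S)-\delta$.
These bounds are positive by Lemma \ref{gap}.
So $u,y\notin S$ and $\Phi(S)\leq\sigma$.
Replace $S$ by a set of least potential in $G$ among those containing $x$ and avoiding $u$ and $y$.

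Suppose $S$ cuts a third edge $e$ besides the arc and $xy$.
Color $S$ as in Lemma \ref{gap}(b), and let $i$ be the color of $x$.
By minimality, $T$ contains $u$ or $y$.
So $\Phi(S\cup T)\leq\sigma-\omega_2\leq\omega_1$, and therefore $S\cup T=V$.
Counting all three gains gives the contradiction
\[\Phi(V)\leq\sigma-\tau-(\lambda-\tau-\omega_i)-(\omega_i-\tau)-(\omega_1-\tau)\leq(\tau-\delta)-(\omega_1-\tau)\leq0.\]

So $S$ cuts only two edges, and we color its complement first.
Let $u\in U\subseteq V\setminus S$.
If $y\in U$, then $\Phi(U)=\Phi(S\cup U)-\Phi(S)+\lambda+s$.
If $y\notin U$, then $\Phi(U)=\Phi(S\cup U)-\Phi(S)+\lambda$, and $\Phi(S\cup U)>s$ by Lemma \ref{gap}(c).
Either way, $\Phi(U)>s+\delta=\sigma$.
So we can color $G-S$ after lowering both at $u$; say $y$ gets color $j$.
By Lemma \ref{gap}(a), we can color $G[S]$ after lowering $3-j$ at $x$.
Now $u$ can take the arc and $x$ can take the soft edge whenever needed, so $G$ has a coloring.
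\end{proof}

\begin{lemma}\label{two}
If two hard edges join a vertex $x\notin S$ to $S$, then $\Phi(S)>\sigma$.
\end{lemma}

\begin{proof}
Otherwise
\[0<\Phi(S+x)\leq\sigma+p_1(x)+p_2(x)-\tau-2h\leq\tau.\]
So $S+x=V$ by Lemma \ref{gap}(a), and $x$ meets no third edge, since every edge costs at least $\tau$.
The same display and Fact \ref{arith}.5 give $p_i(x)>h-\omega_i\geq g\geq\theta$ for each $i$.
Thus $x$ is not grounded, and both its capacities are at least $2$.

If $x$ has only one neighbor, color $G-x$ and give $x$ the opposite color.
Otherwise replace $x$ by a soft edge between its two neighbors.
A set $U$ containing both now has potential $\Phi(U)-s\geq\Phi(U+x)>0$, so the new instance has a coloring.
If the soft edge is monochromatic, give $x$ the other color.
If not, give $x$ the color of the end to which the edge is assigned.
This colors $G$.
\end{proof}

\begin{lemma}\label{multi}
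Let $R$ be a set of $r\geq1$ hard edges, each with a specified inner end, where $r=1$ in defective mode.
Suppose that every set containing the inner end but not the outer end of some member of $R$ has potential greater than $\sigma$.
Then every set containing all the inner ends and none of the outer ends has potential greater than $\tau+rg$.
\end{lemma}

\begin{proof}
We use induction on $r$.
Let $S$ have least potential among the sets in the conclusion.
Suppose $U\subseteq S$ contains the inner ends of exactly $j\geq1$ members of $R$.
Then $\Phi(U)>j\sigma$.
This is the hypothesis if $j=1$.
If $j\geq2$, then induction and Fact \ref{arith} give $\Phi(U)>\tau+(j-1)g\geq j\sigma$.

So $G[S]$ stays sparse if, for each member of $R$, we lower both at its inner end.
We can thus color $G[S]$ with all of $R$ reserved.
Let $k$ members of $R$ have their outer end in $T$, so that $\Phi(S\cup T)\leq\Phi(S)-\tau-kg$.
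By minimality, $k\geq1$.
The left side is positive if $k=r$, and by induction it exceeds $\tau+(r-k)g$ if $k<r$.
Both cases give the bound.
\end{proof}

The next proof adapts three steps from Kostochka, Xu, and Zhu \cite[Section 4]{KXZ}.
They show that a boundary vertex of a set with low potential has no spare unit, prescribe its color, and then delete a second edge at its outside neighbor.

\begin{lemma}\label{hardgap}
Every set that cuts a hard edge has potential greater than $\sigma$.
\end{lemma}

\begin{proof}
Suppose not.
Consider the triples $(S,u,x)$ in which $ux$ is a hard edge, $S$ has least potential among the sets containing $u$ but not $x$, and $\Phi(S)\leq\sigma$.
Choose one with $|S|$ largest.

\emph{Step 1: in every coloring of $G[S]$, the vertex $u$ has no spare unit.}
Otherwise reserve $ux$.
By minimality $x\in T$, and so $\Phi(S\cup T)\leq\sigma-\tau-g<0$.

\emph{Step 2: $x$ meets another hard edge.}
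Otherwise replace $ux$ by an arc from $u$ to $x$.
By Lemma \ref{noarc} the result is an instance.
It is smaller than $G$, and it is sparse because the arc costs at most $h$.
In a coloring of it, the arc is bichromatic by Step 1, so $G$ has a coloring.

\emph{Step 3: for each other hard edge $xw$, we have $w\notin S$, and every set containing $x$ but not $w$ has potential greater than $\sigma$.}
Lemma \ref{two} gives $w\notin S$.
Let $U$ have least potential among the sets containing $x$ but not $w$.
If $u\in U$, then $\Phi(S\cap U)\geq\Phi(S)$.
If $u\notin U$, then $ux$ contributes $h\geq\Phi(S)$ to $C$ in \eqref{submod}.
Either way, $\Phi(S\cup U)\leq\Phi(U)$.
If $\Phi(U)\leq\sigma$, then the triple $(S\cup U,x,w)$ contradicts the choice of $S$.

\emph{Step 4: in forest mode, $x$ meets exactly two hard edges and is not $2$-grounded.}
We have
\[\Phi(S+x)\leq\sigma+p_1(x)+p_2(x)-\mu\leq\omega_2+p_2(x)\leq\mu.\]
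By Step 3, Lemma \ref{multi} applies to the hard edges at $x$ other than $ux$.
Since $\tau+2g\geq\mu$, there is only one of them.
Since $\tau+g=\theta+\omega_2$, we also get $p_2(x)>\theta$.

To finish, take a hard edge $xw$ as in Step 3.
Delete it, and lower $2$ at each of $u$, $x$, and $w$.
The result is sparse:
\begin{itemize}
\item a set containing $x$ and $w$ loses at most $3\omega_2\leq h$ and regains $h$;
\item a set containing just one of the three vertices is covered by Lemma \ref{gap}(a);
\item a set containing just $u,x$ or just $u,w$ loses at most $2\omega_2\leq\sigma$, and is covered by Step 3 or Lemma \ref{two}, respectively.
\end{itemize}
Take a coloring of it.
By Step 1, $u$ has color $1$ and $ux$ is bichromatic, so $x$ has color $2$.
If $w$ also has color $2$, then both ends of $xw$ have a spare unit.
In forest mode, Step 4 shows that restoring this edge only attaches a leaf that is not $2$-grounded.
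So $G$ has a coloring.
\end{proof}

Lemmas \ref{multi} and \ref{hardgap} combine to give the following.

\begin{cor}\label{biggap}
A set that cuts a hard edge has potential greater than $\tau+g$.
In forest mode, a set that cuts $r\geq1$ hard edges has potential greater than $\tau+rg$.
\end{cor}

\section{Completing the Proof}\label{finish}

Let $d(v)$ be the number of hard edges at $v$.
If $d(v)=0$, then $c_1(v)\geq1$ by Corollary \ref{free}.
When every vertex gets color $1$, the soft edges create no load.
So Theorem \ref{goal} will follow once we prove:
\begin{itemize}
\item[$(*)$] Every vertex with $d(v)\geq1$ has $c_1(v)>d(v)$.
In forest mode, no such vertex is $1$-grounded, and the hard edges form a forest.
\end{itemize}

\subsection{Defective Mode}

\begin{lemma}\label{defective}
In defective mode with $(a,b)\neq(3,3)$, there are no hard edges, so $(*)$ holds.
\end{lemma}

\begin{proof}
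We have $h\geq2\sigma$.
For $b\geq a+2$ this says $b(a-1)\geq2(a+2)$, which holds as $a\geq3$.
For $b=a+1$ and $b=a$ it says $2a^2+2a+1\geq8a+4$ and $a^2+1\geq4a$, which hold as $a\geq4$.
Now delete any hard edge and lower both at each end.
The result is sparse by Lemma \ref{hardgap}, and its colorings are colorings of $G$.
\end{proof}

\begin{lemma}
In defective mode with $(a,b)=(3,3)$, property $(*)$ holds.
\end{lemma}

\begin{proof}
Here $\omega_1=\omega_2=3$, $\tau=2$, $h=10$, $s=4$, $\sigma=6$, and $g=7$.
Every gain is at least $1$.
By Corollary \ref{biggap}, a set that cuts a hard edge has potential greater than $9$.

We claim that a set cutting two hard edges $z_1x_1$ and $z_2x_2$ has potential greater than $16$.
Let $S$ have least potential among the sets containing $z_1,z_2$ and avoiding $x_1,x_2$.
However we color $S$, the set $T$ contains $x_1$ or $x_2$.
If both edges can be reserved, then $\Phi(S)>2+14$ when $T$ contains both outer ends, and $\Phi(S)>9+2+7$ otherwise.

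So assume they cannot both be reserved.
Then $\Phi(S)\leq12$, since otherwise we could lower both at the inner end of each edge.
Color $S$ with $z_1x_1$ reserved.
We get $\Phi(S\cup T)\leq9$, so $x_1\in T$.
Then $\Phi(S\cup T)\leq3$, so $S\cup T=V$.
As $\Phi(V)>0$, the set $S$ cuts at most three edges.

Call a coloring of $G-S$ \emph{good} if each hard cut edge has its own spare unit at its outer end.
A good coloring extends to $G$.
Indeed, for each cut edge whose outer end has color $i$, lower $i$ at the inner end if the edge is hard, and lower $3-i$ if it is soft.
The total price is at most $9$ and at most one cut edge is soft, so $G[S]$ stays sparse.

If $U\subseteq V\setminus S$ meets $j$ hard and $k$ soft edges cut by $S$, then
\[\Phi(U)\geq\Phi(S\cup U)+10(j-1)+4k.\]
Suppose $S$ cuts three edges.
Then $\Phi(U)>6j$.
This is clear unless $j=2$, and in that case either $k=1$ or $S\cup U$ is proper.
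So we may lower both at the outer end of each hard cut edge, and obtain a good coloring.

Suppose instead that $S$ cuts two edges.
Color $G-S$ after lowering both at $x_1$ and lowering $1$ at $x_2$, at a total price of $9$.
This coloring cannot be good, so $x_2$ has color $2$.
Color $G[S]$ after lowering both at $z_1$ and lowering $2$ at $z_2$.
The two edges cannot both be reserved, so $z_2$ has color $1$.
As $z_1$ and $x_1$ have spare units, the two colorings combine to color $G$.
This contradiction proves the claim.

We now verify $(*)$.
If $d(v)=1$ and $c_1(v)\leq1$, delete the hard edge at $v$, forbid $1$ at $v$, and lower $2$ at both ends.
The total price is at most $9$, so the result is sparse and $G$ has a coloring.
If $d(v)\geq2$, then the claim gives $c_1(v)=c_2(v)=3$.

It remains to exclude $d(v)\geq3$.
Color $\{v\}$ and reserve two hard edges.
If neither ends in $T$, then $\Phi(T+v)\leq16$, and if exactly one does, then $\Phi(T+v)\leq9$.
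Both are impossible.
So $\Phi(T+v)\leq2$, which forces $T+v=V$ and leaves room for only one more edge at $v$.
Delete $v$, and lower $1$ at the other end of each of its three edges.
The total price is $9$, so the result has a coloring.
Give $v$ color $2$ if all its neighbors have color $1$, and color $1$ otherwise.
This colors $G$.
\end{proof}

\subsection{Forest Mode}

Let $\eta=h/2$, so that $3\omega_1\leq\theta\leq\eta\leq g$.
The next lemma says that deleting a hard edge gives each end a budget of $\eta$ for operations.

\begin{lemma}\label{budget}
Form $H$ from $G$ by deleting a set $D$ of hard edges and performing operations of total price $\pi(v)$ at each vertex $v$.
Let $d_D(v)$ count the edges of $D$ at $v$.
Then every set $S$ satisfies
\[\Phi_H(S)>\sum_{v\in S}\big(\eta\, d_D(v)-\pi(v)\big).\]
If $S$ cuts an edge of $D$, then $\tau$ may be added to the right side.
In particular, if $D\neq\emptyset$ and $\pi(v)\leq\eta\, d_D(v)$ for all $v$, then $H$ has a coloring.
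\end{lemma}

\begin{proof}
If $S$ cuts $r$ edges of $D$, then $\Phi_H(S)\geq\Phi(S)-r\eta+\sum_{v\in S}(\eta\, d_D(v)-\pi(v))$.
Now use the sparsity of $G$ if $r=0$, and Corollary \ref{biggap} otherwise.
\end{proof}

\begin{lemma}\label{degree}
Every vertex has $d(v)\leq2$.
If $d(v)=2$, then $v$ is neither $1$-weak nor $2$-weak.
\end{lemma}

\begin{proof}
Suppose that $d(v)\geq3$ and $i$ is either color, or that $d(v)=2$ and $v$ is $i$-weak.
Let $j=3-i$.
Forbid $i$ at $v$.
For each hard edge at $v$, delete it, lower $j$ at $v$, and ground $j$ at its other end.
In the first case $\pi(v)\leq2\eta+d(v)\omega_1\leq d(v)\eta$, and in the second $\pi(v)\leq\theta+2\omega_1\leq2\eta$.
Each grounding has price $\theta\leq\eta$.
So Lemma \ref{budget} gives a coloring.
The deleted edges can be restored exactly as the reserved hard edges were in Lemma \ref{extend}.
\end{proof}

Thus the hard edges form disjoint paths and cycles, which we call \emph{hard paths} and \emph{hard cycles}.

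\begin{lemma}\label{paths}
No vertex of a hard path is $1$-weak.
\end{lemma}

\begin{proof}
We first show that each end $v$ of a hard path is $2$-weak.
Suppose it is not, and delete its hard edge $vx$.
If $v$ is not $1$-weak either, then lower both at $v$ and at $x$.
The result is sparse because $\sigma\leq\eta$.
If $v$ is $1$-weak, then forbid $1$ at $v$, and lower $2$ at $v$ and at $x$.
A set containing exactly one of $v,x$ loses at most $\theta+\omega_2=\tau+g$.
A set containing both loses at most $\theta+2\omega_2\leq h$ and regains $h$.
So the result is sparse by Corollary \ref{biggap}.
In either case we get a coloring in which $v$ is not grounded in its own color, and we can restore $vx$.

Now suppose one end of a hard path is also $1$-weak.
Take the proper $2$-coloring of the path in which the other end has color $1$.
Delete the edges of the path, and at each of its vertices forbid the color it did not receive.
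The price is at most $\theta\leq\eta$ at each end, and at most $2\eta$ at each interior vertex.
So Lemma \ref{budget} gives a coloring of $G$.
The interior vertices are covered by Lemma \ref{degree}.
\end{proof}

\begin{lemma}\label{cycles}
There is no hard cycle.
\end{lemma}

\begin{proof}
Let $v_1\dots v_m$ be a hard cycle.
By Lemma \ref{degree}, none of its vertices is grounded.
If $m$ is even, delete its edges and impose a proper $2$-coloring by forbidding one color at each vertex.
Lemma \ref{budget} then gives a coloring of $G$.
So $m$ is odd, and we make two attempts.

For the first, delete the edges of the cycle.
At $v_1$ forbid $1$ and lower $2$, and at $v_2$ lower both.
For $k\geq3$, forbid $2$ at $v_k$ if $k$ is odd, and forbid $1$ if $k$ is even.
Only $v_1$ can exceed its budget of $h$, and it does so by at most $\tau$.
A set containing $v_1$ either cuts an edge of the cycle or contains $v_2$, which is under budget by $h-\sigma\geq\tau$.
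By Lemma \ref{budget} the instance is sparse, so it has a coloring $\phi$.
If $\phi(v_2)=2$, then $v_1v_2$ is the only monochromatic edge of the cycle, both its ends have a spare unit, and $\phi$ colors $G$.
Hence $\phi(v_1)=2$ and $\phi(v_2)=1$.

For the second attempt, form $H$ from $G$ by deleting $v_mv_1$, $v_1v_2$, and $v_2v_3$.
At $v_1$ forbid $1$ and lower $2$, and at $v_2$ forbid $2$ and lower $1$.
Also lower $2$ at $v_m$ and lower $1$ at $v_3$; these two vertices may coincide.
A coloring of $H$ would color $G$.
So $H$ has no coloring, and a nonempty set $S$ minimizing $\Phi_H$ has $\Phi_H(S)\leq0$.

Each of $v_1,v_2$ exceeds its budget by at most $\omega_1$.
Each of $v_3,v_m$ is under budget by at least $\eta-\omega_1\geq2\omega_1$.
By Lemma \ref{budget}, $S$ contains neither $v_3$ nor $v_m$.
But then $\phi$ restricts to a coloring of $H[S]$.
Corollary \ref{minimizer} now gives a coloring of $H$, a contradiction.
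\end{proof}

By Lemmas \ref{degree}, \ref{paths}, and \ref{cycles}, the hard edges form paths, and each vertex on them has $p_1>\theta\geq3\omega_1$.
Such a vertex is not $1$-grounded and has $c_1>2$.
So $(*)$ holds in forest mode too, and Theorem \ref{goal} is proved.

\begin{proof}[Proof of Theorem \ref{main}(A) and (B)]
With Theorem \ref{goal} in place of the minimality of $G$, the proof of Lemma \ref{extend} applies to every instance, and so does Corollary \ref{minimizer}.
Let $H$ be a critical multigraph, and let $S$ be a nonempty set of least potential.
By Theorem \ref{goal}, $\Phi_H(S)\leq0$.
By Corollary \ref{minimizer}, $H[S]$ has no coloring, so $S=V(H)$.
The inequality now follows from \eqref{translate}.
\end{proof}

\section{An Open Question}\label{open}

Each of our restrictions on $d_1$ can be traced to a numerical inequality.
For defective coloring, Lemma \ref{defective} needs $h\geq2\sigma$, so that a hard edge pays for a spare unit at both ends.
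This fails for $(d_1,d_2)=(1,2)$, $(1,3)$, and $(2,3)$.
For forests, Lemma \ref{multi} and the budget arguments use Fact \ref{arith}.4, which we derived from $d_1\geq5$.
The pairs not covered by this paper or by earlier work are the seventeen with $1\leq d_1\leq4$ and $\max\{d_1,2\}\leq d_2\leq2d_1+1$.
By Theorem \ref{main}(C), no stronger bound is possible for any of them.

\begin{ques}
Does every $(F_{d_1},F_{d_2})$-critical multigraph $G$ satisfy $e(G)\geq(2-\alpha)n(G)+\beta$ for these seventeen pairs as well?
\end{ques}

Since $\alpha=8/25<1/3$ at $(2,3)$, a positive answer would give every planar graph of girth at least $5$ an $(F_2,F_3)$-coloring.

\begin{thebibliography}{GKK+26}

\bibitem[BK11]{BK11}
O.~V. Borodin and A.~V. Kostochka.
Vertex partitions of sparse graphs into an independent vertex set and subgraph of maximum degree at most one.
\emph{Sibirsk. Mat. Zh.}, 52(5):1004--1010, 2011.

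\bibitem[BK14]{BK14}
O.~V. Borodin and A.~V. Kostochka.
Defective 2-colorings of sparse graphs.
\emph{J. Combin. Theory Ser. B}, 104:72--80, 2014.

\bibitem[BKY13]{BKY}
O.~V. Borodin, A.~Kostochka, and M.~Yancey.
On 1-improper 2-coloring of sparse graphs.
\emph{Discrete Math.}, 313:2638--2649, 2013.

\bibitem[CYZ19]{CYZ}
I.~Choi, G.~Yu, and X.~Zhang.
Planar graphs with girth at least 5 are $(3,4)$-colorable.
arXiv:1908.03172, 2019.

\bibitem[GKK+26]{GKKLP}
A.~Grzesik, L.~Kopfov\'a, G.~Kucheriya, B.~Li, and M.~Prorok.
Proof of the mad conjecture and its coloring applications.
arXiv:2610.04645, 2026.

\bibitem[HS06]{HS}
F.~Havet and J.-S. Sereni.
Improper choosability of graphs and maximum average degree.
\emph{J. Graph Theory}, 52:181--199, 2006.

\bibitem[JKM+19]{JKMSX}
Y.~Jing, A.~Kostochka, F.~Ma, P.~Sittitrai, and J.~Xu.
Defective DP-colorings of sparse multigraphs.
arXiv:1912.03421, 2019.

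\bibitem[KXZ23]{KXZ}
A.~Kostochka, J.~Xu, and X.~Zhu.
Sparse critical graphs for defective $(1,3)$-coloring.
arXiv:2310.08486, 2023.

\bibitem[Yan24]{Y}
M.~P. Yancey.
Partition of sparse graphs into two forests with bounded degree.
arXiv:2403.05387, 2024.

\end{thebibliography}

\end{document}
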